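# Sharp dissipation induced extended-localized transition with an exact steady state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bond dissipation is known numerically to bias a chain with mobility edges toward extended or localized states. We prove that, apart from one exceptional parameter value, its nearest- and next-nearest-neighbor versions give only a crossover in the mosaic chain. We then construct number-conserving three-site jump operators that give a sharp transition. They contain a target energy $E$, and their unique steady state is exactly proportional to $(H-E)^{-2}$, in any dimension and at any dissipation strength. In the mosaic chain, the localized fraction of this state jumps from $0$ to $1$ as $E$ crosses a mobility edge, with finite-size error $O(1/L)$. Relaxation from every initial state obeys size-independent bounds. For typical $E$, the time-averaged weight on the wrong side of the edge decays as $\tau^{-1/2}$ for an extended target and as $\tau^{-1/3}$, up to logarithms, for a localized one. Both exponents are established by upper and lower bounds.

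***Introduction.—*** A mobility edge (ME) separates extended eigenstates from Anderson localized ones [1]. In the quasiperiodic mosaic chain its position is known exactly [2,3]. Moving a particle across an ME changes its transport without any change in the Hamiltonian, so it is natural to ask whether a local environment can accomplish this.

Phase-selective bond dissipation [4] favors particular Anderson modes [5]. Liu *et al.* [6] applied it to the mosaic chain and found numerically that the steady state can be made mostly extended or mostly localized. They called this an extended-localized transition (ELT). On the localized side, about 5% of the weight stayed extended at all sizes studied. Similar behavior was later found in the three-dimensional Anderson model [7] and in other lattices [8]. To our knowledge, no sharp transition at the ME and no size-independent relaxation law have been proved in this setting.

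Energy selection has also been studied in quantum algorithms. Excited states can be targeted by cooling the folded Hamiltonian $(H-E)^2$ [9]. General functions of $H$ can be made stationary by filtered jump operators built from time evolution, with the mixing time left open [10]. Algebraic cooling has been studied for gapless frustration-free ground states [11].

Here we obtain a complete ELT using jump operators with the same range as the hopping. We find the steady state in closed form and show that the relaxation exponent also changes at the ME. The mechanism is that of dark-state subrecoil cooling [12], with energy in place of velocity.

***Model.—*** As in Ref. [6], one particle evolves according to

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\Gamma\sum_j\Big(O_j\rho O_j^\dagger-\tfrac12\{O_j^\dagger O_j,\rho\}\Big),\qquad \Gamma>0. \tag{1}$$

The mosaic chain has $L$ sites and open boundaries:

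$$(H\psi)_j=\psi_{j-1}+\psi_{j+1}+W_j\psi_j. \tag{2}$$

Here $W_j=2V\cos(2\pi\omega j+\theta)$ for even $j$, $W_j=0$ for odd $j$, and $\omega=(\sqrt5-1)/2$. The phase $\theta$ is arbitrary.

Let $\Sigma$ be the spectrum of the infinite chain, $\nu$ its density-of-states measure, and $N(x)=\nu((-\infty,x])$. The function $N$ is continuous and $\Sigma=\operatorname{supp}\nu$ [13]. The MEs lie at $\pm1/V$, with extended states between them [2,3].

We take $V>1/2$, which includes the value $V=1$ of Ref. [6]. Then $\Sigma$ meets both regions. Indeed, the bounded solution $(\dots,1,0,-1,0,\dots)$ gives $0\in\Sigma$, and long constant trial vectors give $\max\Sigma\ge2$.

Following Ref. [6], $P_e$ is the weight of $\rho$ on eigenstates with energy in $(-1/V,1/V)$, and $P_l=1-P_e$. That work uses the bond operators

$$O_j=(c_j^\dagger+e^{i\alpha}c_{j+l}^\dagger)(c_j-e^{i\alpha}c_{j+l}). \tag{3}$$

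We introduce instead, with $A=H-E$,

$$O_j=|j\rangle\langle j|A=c_j^\dagger\big[c_{j-1}+(W_j-E)c_j+c_{j+1}\big]. \tag{4}$$

The first form makes sense on any lattice and requires no knowledge of the eigenvectors. We write $P_\times$ for the weight on the wrong side of the ME. Thus $P_\times=P_l$ if $|E|<1/V$, and $P_\times=P_e$ if $|E|>1/V$.

***Exact steady state and sharp ELT.—***

**Theorem 1.** *Let $H$ be a Hermitian matrix on a finite connected hopping graph, with $\dim\ker A\le1$. Under the operators (4), every initial state converges to*

$$\rho_{ss}=\frac{(H-E)^{-2}}{\operatorname{Tr}(H-E)^{-2}}. \tag{5}$$

*If $E$ is an eigenvalue, $\rho_{ss}$ is instead the projector onto its eigenvector.*

The kernel condition holds automatically in an open chain. To see that (5) is stationary, note that $[H,A^{-2}]=0$ and

$$\sum_jO_j^\dagger O_j=A^2,\qquad \sum_jO_jA^{-2}O_j^\dagger=\sum_j|j\rangle\langle j|=\mathbb 1 .$$

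Gain and loss therefore cancel. An eigenvector at energy $E$ is annihilated by every $O_j$. Uniqueness is proved in Sec. I of the Supplementary Material.

For a lattice with $L$ sites, Eq. (5) gives

$$\operatorname{Tr}\rho_{ss}A^2=\frac{L}{\operatorname{Tr}A^{-2}}\le L\,\operatorname{dist}(E,\operatorname{spec}H)^2. \tag{6}$$

In the mosaic chain this distance is at most $C/L$ for every $E\in\Sigma$ (Lemma 1 below). Chebyshev's inequality now gives the transition.

**Corollary.** *For every $E\in\Sigma$ with $|E|\ne1/V$, and all $\Gamma$, $\theta$ and $L$, the steady state obeys*

$$P_\times\le\frac{C}{L\,(|E|-1/V)^2}, \tag{7}$$

*where $C$ depends only on $V$. Hence $\lim_{L\to\infty}P_l$ is $0$ for $|E|<1/V$ and $1$ for $|E|>1/V$.*

The selection is also complete in the Anderson model on $\mathbb Z^d$ with a bounded, absolutely continuous site distribution. There a fixed $E$ is almost surely not an eigenvalue of any box. Use $A^{-2}\ge(A^2+\eta^2)^{-1}$ in Eq. (6), let the box grow, and then let $\eta\to0$. With $\nu$ now the density of states of that model, almost surely

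$$\limsup\operatorname{Tr}\rho_{ss}A^2\le\Big[\int\frac{d\nu(x)}{(x-E)^2}\Big]^{-1}.$$

By differentiation of measures, $\nu$-almost every $E$ satisfies $\nu([E-\delta,E+\delta])\ge c_E\delta$ for small $\delta$, so the integral diverges. Wherever an ME lies, the steady weight therefore moves entirely to the side containing $E$.

***Relaxation across the ME.—*** We return to the mosaic chain and consider the time average

$$\bar\rho_\tau=\tau^{-1}\int_0^\infty e^{-t/\tau}\rho(t)\,dt .$$

This is the state prepared when the dissipation is switched off at an exponentially distributed time with mean $\tau$. Afterwards $P_e$ and $P_l$ are conserved.

Put $\beta=2\omega$. Call $E\in\Sigma$ *typical* if $|E|\neq1/V$ and, for some $c>0$,

$$\operatorname{dist}\big(2N(E)-n\beta,\mathbb Z\big)\ge\frac{c}{1+n^2}\qquad\text{for all }n\in\mathbb Z. \tag{8}$$

Since $N$ is continuous, $\nu$-almost every energy is typical.

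**Theorem 2.** *Use the operators (4) with $E\in\Sigma$ and $|E|\ne1/V$. Let $P_\times(\tau)$ be the wrong-side weight of $\bar\rho_\tau$. The following hold for all large $\tau$, with positive constants depending only on $V$, $\Gamma$ and $E$.*

*(a) For every initial state and every $L\ge C\tau^{1/3}$,*

$$P_\times(\tau)\le C\tau^{-1/3}\ln\tau .$$

*(b) Let $E$ be typical and extended. For every initial state and every $L\ge C\tau^{1/2}$,*

$$P_\times(\tau)\le C\tau^{-1/2}.$$

*For the initial state $\mathbb 1/L$ and $L\ge L_0(\tau)$, one also has $P_\times(\tau)\ge c\tau^{-1/2}$.*

*(c) Let $E$ be typical and localized. For the initial state $\mathbb 1/L$ and $L\ge L_0(\tau)$,*

$$P_\times(\tau)\ge c\,\tau^{-1/3}(\ln\tau)^{-2/3}.$$

The worst-case relaxation exponent thus jumps from $1/2$ to $1/3$ at the ME. The proof occupies Secs. II–IV.

The following picture explains the two values, but is not used in the proof. Each jump places the particle on one site, and a component at distance $\delta$ from $E$ survives for a time of order $\delta^{-2}$. Extended states overlap all parts of the chain, so about $\tau^{1/2}$ jumps occur by time $\tau$, as in subrecoil cooling [12]. Localized states must instead be found by a random walk. In $R^2$ jumps, the walk meets a trap of lifetime $R^2$ about $R$ times. This gives $\tau\sim R^3$, as in the one-dimensional trap model [14]. In both cases $P_\times$ is comparable to the number of jumps divided by $\tau$.

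***Bond dissipation gives a crossover.—*** The residual weight seen in Ref. [6] is not a finite-size effect.

**Theorem 3.** *Use the operators (3) with $l\in\{1,2\}$, any $\Gamma>0$, and any $\alpha$ such that $(l,e^{i\alpha})\ne(2,-1)$. For every open interval $J$ meeting $\Sigma$, there is $c>0$ such that, for all large $L$, every steady state has weight at least $c$ on energies in $J$. In particular, $P_e$ and $P_l$ stay bounded away from $0$ and $1$.*

The proof is in Sec. V. The exclusion is necessary: for $l=2$, $\alpha=\pi$ and odd $L$, the extended zero-energy eigenvector $(1,0,-1,0,\dots)$ is dark. None of these bond dissipators, however, can select localized states completely.

***Experimental realization.—*** The auxiliary-level scheme of Refs. [4,6] can be adapted to Eq. (4). Couple an auxiliary level above site $j$ to sites $j-1,j,j+1$ with amplitudes $g$, $g(W_j-E)$, $g$. Let each auxiliary level decay independently to its own site at a rate $\gamma$ large compared with all other scales. To leading order, adiabatic elimination [15] gives Eq. (4) with $\Gamma=4g^2/\gamma$.

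Tuning $E$ is a uniform shift of the central amplitude. Compared with Eq. (3), the additional requirement is that this amplitude follow the on-site potential.

***Conclusion and Discussion.—*** Strictly local dissipation produces a sharp ELT located exactly at the ME. It is visible both in the steady-state fractions and in the relaxation exponent.

Our results concern one particle. The relaxation bounds concern time averages in the mosaic chain, and a logarithmic gap remains between parts (a) and (c) of Theorem 2. Relaxation exponents in higher dimensions and interacting versions remain open.

---

## Supplementary Material

We first prove uniqueness and construct approximate eigenvectors. We then reduce the dynamics to a random walk, bound its lifetime on both sides of the ME, and finally treat bond dissipation.

Positive constants $c,C$ may change from line to line. They are independent of $L$, $\theta$, $\tau$ and the initial state. Since $\beta$ is a quadratic irrational, we have the following density property.

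**(D)** Any $n$ consecutive multiples of $\beta$ are $C/n$-dense modulo 1.

### I. Uniqueness and approximate eigenvectors

*Completion of the proof of Theorem 1.* Let $\rho$ be stationary and $\phi\in\ker\rho$. Then

$$0=\langle\phi|\mathcal L\rho|\phi\rangle=\Gamma\sum_j\|\rho^{1/2}O_j^\dagger\phi\|^2 .$$

So the support $S$ of $\rho$ is invariant under every $O_j$. If $S\not\subset\ker A$, then $S$ contains some $|j\rangle$. Since $O_k|j\rangle=H_{kj}|k\rangle$ for $k\neq j$, connectedness makes $S$ the whole space.

Suppose there were two steady states. The positive and negative parts of their difference are also stationary, because the evolution is positive and trace preserving. Their supports are nonzero and orthogonal, so both lie in $\ker A$. This contradicts $\dim\ker A\le1$.

Finally, a unique steady state of a finite-dimensional Lindblad equation attracts every initial state [16]. ∎

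**Lemma 1.** *For $x\in\Sigma$, every interval of $R$ sites supports a unit vector $\phi$ with $\|(H-x)\phi\|\le C/R$, where $C$ depends only on $V$.*

*Proof.* It suffices to treat the infinite chain and large $R$. Put $R'=\lfloor R/4\rfloor$ and $\chi_m(j)=\max(0,1-|j-m|/R')$. Choose a unit vector $\psi$ with $\|(H-x)\psi\|\le1/R'$. Then

$$\sum_m\|\chi_m\psi\|^2\ge cR',\qquad \sum_m\|\chi_m(H-x)\psi\|^2+\sum_m\|[H,\chi_m]\psi\|^2\le C/R'.$$

Hence some $\chi_m\psi$ has relative error at most $C/R$, and it occupies at most $R/2$ sites. By (D), it can be moved into the given interval by a shift $2n$ with $\operatorname{dist}(n\beta,\mathbb Z)\le C/R$. Such a shift changes the potential by at most $C/R$. ∎

If $x$ lies in an open interval $J$ with spectral projector $\Pi_J$, this vector also satisfies $\|(1-\Pi_J)\phi\|\le C_J/R$.

### II. Reduction to a random walk

Put $s=1/\tau\le1/2$, and define

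$$K=H-\tfrac i2\Gamma A^2,\qquad U_t=e^{-iKt},\qquad \mathcal R(Y)=\int_0^\infty e^{-st}U_tYU_t^\dagger\,dt .$$

Let $r_j=\Gamma\langle j|A\bar\rho_\tau A|j\rangle$ and $\sigma^2=\operatorname{Tr}\bar\rho_\tau A^2$. The Laplace transform of Eq. (1) is

$$\bar\rho_\tau=\mathcal R\Big(s\rho(0)+\sum_jr_j|j\rangle\langle j|\Big). \tag{S1}$$

Consequently $r=sb+Tr$, where

$$b_j=\Gamma\langle j|A\,\mathcal R(\rho(0))A|j\rangle,\qquad T_{jk}=\Gamma\int_0^\infty e^{-st}|\langle j|AU_t|k\rangle|^2dt .$$

The matrix $T$ is symmetric, because $AU_t$ is a function of the real symmetric matrix $H$. Using $U_t^\dagger U_t=e^{-\Gamma A^2t}$, we find $\sum_jb_j\le1$ and

$$\sum_kT_{jk}=1-q_j,\qquad q_j=\Big\langle j\Big|\frac{s}{s+\Gamma A^2}\Big|j\Big\rangle>0 .$$

Thus $T$ describes a random walk killed at site $j$ with probability $q_j$.

For neighboring $j,k$ we have $\langle j|AU_t|k\rangle=1+O(t)$. Hence $T_{jk}\ge\kappa$ for a constant $\kappa\in(0,1)$ independent of $s$.

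Let $\mathbf 1$ be the all-ones vector. The mean lifetime of the walk is $w=(1-T)^{-1}\mathbf 1$, a landscape function in the sense of Ref. [17]. We have

$$\Gamma\sigma^2=\sum_jr_j=s\langle w,b\rangle\le s\max_jw_j. \tag{S2}$$

For a lower bound, introduce the quadratic form

$$\mathcal E(f)=\langle f,(1-T)f\rangle=\sum_jq_jf_j^2+\tfrac12\sum_{j,k}T_{jk}(f_j-f_k)^2 .$$

If $\rho(0)=\mathbb 1/L$, then $b=(\mathbf 1-q)/L$. Also $\langle w,q\rangle=L$, since $(1-T)\mathbf 1=q$. Cauchy–Schwarz then gives, for every real $f\ne0$,

$$\Gamma\sigma^2=s\Big(\frac{\langle\mathbf 1,w\rangle}{L}-1\Big)\ge s\Big(\frac{\langle\mathbf 1,f\rangle^2}{L\,\mathcal E(f)}-1\Big). \tag{S3}$$

It is enough to estimate $\sigma^2$, because for $L$ above a fixed size

$$c\sigma^2\le P_\times(\tau)\le C\sigma^2. \tag{S4}$$

The upper bound is Chebyshev's inequality. For the lower bound, let $\Pi$ project onto the wrong side. Equation (S1) gives

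$$P_\times\ge\sum_jr_j\langle j|\Pi(s+\Gamma A^2)^{-1}|j\rangle\ge c\sum_jr_j\Pi_{jj}.$$

By Lemma 1, there is a fixed $M$ such that $\sum_{j\in I}\Pi_{jj}\ge1/2$ on every interval $I$ of at least $M$ sites. Since $r\ge Tr$, neighboring rates satisfy $r_j\ge\kappa r_k$. Partitioning the chain into intervals of $M$ to $2M$ sites gives $\sum_jr_j\Pi_{jj}\ge c\sum_jr_j$, which proves (S4).

*Proof of Theorem 2(a).* Put $R=\lceil s^{-1/3}\rceil$ and partition the chain into intervals $I$ of $R$ to $2R$ sites. With $\phi$ from Lemma 1, Jensen's inequality gives

$$Q_I:=\sum_{j\in I}q_j\ge\Big\langle\phi\Big|\frac{s}{s+\Gamma A^2}\Big|\phi\Big\rangle\ge\frac{s}{s+C/R^2}\ge\frac cR .$$

For $j\in I$, compare $f_j$ with $f_k$ and average over $k\in I$ with weights $q_k/Q_I$. This yields

$$f_j^2\le\frac2{Q_I}\sum_{k\in I}q_kf_k^2+4R\sum_{k,k+1\in I}(f_{k+1}-f_k)^2 .$$

Summing over $j$ and $I$ gives $\|f\|^2\le CR^2\mathcal E(f)$. Since $T$ is symmetric with nonnegative entries, $\|T\|\le1-cs^{2/3}$.

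To obtain a pointwise bound, let $X$ be the position operator. Duhamel's formula and $\|U_t\|\le1$ give $\|[X,AU_t]\|\le C(1+t)$. Therefore $\sum_kT_{jk}(k-j)^2\le Cs^{-3}$. By the triangle inequality,

$$\sum_k(T^n)_{jk}|k-j|\le Cns^{-3}.$$

Split the sum over $k$ at distance $D=4Cns^{-3}$ from $j$. Then

$$(T^n\mathbf 1)_j\le\sqrt{2D+1}\,(1-cs^{2/3})^n+\tfrac14 .$$

This is at most $1/2$ for $n=\lceil C's^{-2/3}\ln(1/s)\rceil$ with $C'$ large. Hence $w=\sum_{m\ge0}T^m\mathbf 1\le2n$ at every site. Equations (S2) and (S4) prove (a). ∎

### III. Typical energies and the extended side

Let $h_\lambda$ be the almost Mathieu operator

$$(h_\lambda a)_n=a_{n-1}+a_{n+1}+2\lambda\cos(2\pi\beta n+\theta)a_n ,$$

and let $N_\lambda$ be its integrated density of states. We use two published facts.

1. For $\lambda>0$, Aubry duality gives $N_\lambda(x)=N_{1/\lambda}(x/\lambda)$ [13].
2. Let $0<\lambda<1$, and suppose that $\operatorname{dist}(N_\lambda(x)-n\beta,\mathbb Z)\ge c/(1+n^2)$ for all $n\in\mathbb Z$. Then the transfer matrices of $h_\lambda$ at energy $x$ are bounded uniformly in length and phase. This is the standard consequence of subcritical almost reducibility and Eliasson's reducibility theorem [18].

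The next lemma combines these facts with the known reduction of the mosaic chain to $h_\lambda$ [2,3].

**Lemma 2.** *If $E$ is typical, then $\nu([E-\delta,E+\delta])\le C\delta$ for all $\delta>0$. If also $|E|<1/V$, the mosaic transfer matrices at $E$ are uniformly bounded.*

*Proof.* For $E\ne0$, eliminate the odd sites using $E\psi_{2n+1}=\psi_{2n}+\psi_{2n+2}$. The Schur complement of $H-E$ on the even sites is $E^{-1}[h_{VE}-(E^2-2)]$. Counting negative eigenvalues gives

$$N(E)=\tfrac12+\tfrac12\operatorname{sgn}(E)\,N_{V|E|}(E^2-2). \tag{S5}$$

Typical energies are nonzero, since $N(0)=1/2$ violates (8). For $V|E|<1$, conditions (8) and (S5) allow us to apply fact 2. The elimination formula then bounds the mosaic transfer matrices as well. For $V|E|>1$, fact 2 applies after duality.

In both cases, it remains to show that $N_\lambda(x)$ is Lipschitz at any point $(\lambda,x)$ where the transfer matrices are bounded, say by $C_0$. Cut a long chain into blocks of length $m$. Consider vectors vanishing on the first two sites of every block. Variation of constants gives

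$$\|a\|\le C_0m\|(h_\lambda-x)a\|$$

on this subspace, whose codimension per site tends to $2/m$. So the density of eigenvalues closer than $1/(C_0m)$ to $x$ is at most $2/m$.

This is a Lipschitz bound in $x$. The bound in $\lambda$ follows from min–max and $\|h_\lambda-h_{\lambda'}\|\le2|\lambda-\lambda'|$. Equation (S5) completes the proof. ∎

*Proof of Theorem 2(b).* Let $j\le L/2$. Take the solution $\psi$ of the mosaic equation at energy $E$ with $\psi_0=0$ and $\psi_1=1$. By Lemma 2,

$$c\le\psi_k^2+\psi_{k+1}^2\le C\qquad\text{for all }k .$$

Multiply $\psi$ by a tent function of height 1 and half-width $R=\lceil s^{-1/2}\rceil$ centered at $j$. Call its restriction to the chain $\phi$. For $L\ge4R$, the tent does not reach the right boundary, so $\|\phi\|^2\le CR$ and $\|A\phi\|^2\le C/R$. Cauchy–Schwarz gives

$$q_j+q_{j+1}\ge\frac{s(\phi_j^2+\phi_{j+1}^2)}{\langle\phi|s+\Gamma A^2|\phi\rangle}\ge c\sqrt s .$$

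For $j>L/2$, the same argument starts from the right boundary. Thus at every site

$$(T^2\mathbf 1)_j=1-q_j-\sum_kT_{jk}q_k\le1-c\sqrt s .$$

It follows that $w_j\le Cs^{-1/2}$, and (S2) gives the upper bound.

For the lower bound, take $f=\mathbf 1$ in (S3). By Lemma 2,

$$\lim_{L\to\infty}\frac{\mathcal E(\mathbf 1)}L=\int\frac{s\,d\nu(x)}{s+\Gamma(x-E)^2}\le C\sqrt s .$$

Hence $\sigma^2\ge c\sqrt s$ for small $s$ and large $L$. Equation (S4) proves (b). ∎

### IV. The localized side

The first step combines Herman's leading-coefficient idea with the trigonometric-polynomial argument of Damanik and Tcheremchantsev [19].

**Lemma 3.** *If $V|z|>1$, $0<\epsilon\le1$ and $|\operatorname{Im}z|\ge\epsilon$, then $G=(H-z)^{-1}$ satisfies*

$$|G_{jk}|\le2\epsilon^{-2}|Vz|^{-\lfloor|j-k|/C\rfloor},$$

*with an absolute constant $C$.*

*Proof.* Write $D_I=\det(z-H_I)$, where $H_I$ is the restriction of $H$ to $I$. Take $I=[m+1,m+2n]$ with $m$ even. Then $D_I$ is a trigonometric polynomial of degree $n$ in $\theta+2\pi\omega m$.

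Its top coefficient has modulus $|Vz|^n$. Indeed, each even site must contribute its potential, and the remaining odd sites contribute $z^n$. So the maximum of $|D_I|$ over the phase is at least $|Vz|^n$. By Bernstein's inequality, $|D_I|\ge|Vz|^n/2$ on an arc of length $1/n$.

By (D), whenever $k-j\ge Cn$, some such interval $I$ lies strictly between $j$ and $k$. Let $G'$ be the resolvent on $[m+1,L]$, and put $p=m+2n+1$. The resolvent identity and Cramer's rule give

$$|G_{kj}|=|G'_{k,m+1}|\,|G_{mj}|,\qquad |G'_{k,m+1}|=\frac{|G'_{kp}|}{|D_I|}.$$

Every resolvent entry is at most $1/\epsilon$ in modulus. This proves the claim, including the trivial case $n=0$. ∎

**Lemma 4.** *If $|E|>1/V$, $s$ is small and $0\le t\le s^{-2}$, then*

$$|(AU_t)_{jk}|+|(e^{-tA^2})_{jk}|\le Cs^{-4}e^{-c|j-k|}.$$

*Proof.* Choose $\delta_0\le1$ with $V(|E|-\delta_0)>1$. Choose $\epsilon_0\le\delta_0$ with $\epsilon_0+\Gamma\epsilon_0^2/2\le\Gamma\delta_0^2/2$. In the variable $y=z-E$, apply Cauchy's formula on the boundary of

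$$\{|\operatorname{Re}y|\le\delta_0,\ |\operatorname{Im}y|\le s^2\}\ \cup\ \{\delta_0\le|\operatorname{Re}y|\le\|A\|+1,\ |\operatorname{Im}y|\le\epsilon_0\}.$$

The functions $ye^{-it(y+E)-\Gamma ty^2/2}$ and $e^{-ty^2}$ are bounded on this contour, uniformly for $t\le s^{-2}$.

Where $|\operatorname{Re}y|\le\delta_0$, Lemma 3 applies with $\epsilon=s^2$. The rest of the contour is at distance at least $\epsilon_0$ from the spectrum. There the Combes–Thomas estimate [20] gives $|G_{jk}|\le Ce^{-c|j-k|}$. ∎

*Proof of Theorem 2(c).* Put

$$\xi=\lceil C_1\ln(1/s)\rceil,\qquad \delta=(s/\xi^2)^{1/3},$$

with $C_1$ large. Times beyond $s^{-2}$ contribute at most $e^{-1/s}$ to a row sum of $T$. Lemma 4 therefore gives

$$\sum_{k:\,|k-j|>\xi}T_{jk}\le s. \tag{S6}$$

Let $\Pi_\delta$ project onto $|A|\le\delta$. Define the set of traps by

$$\mathcal B=\{j:(\Pi_\delta)_{jj}\ge s\}.$$

We first show that the traps are sparse. For $j\in\mathcal B$, put $\phi=e^{-tA^2}|j\rangle$ with $t=\delta^{-2}\ln(1/s)\le s^{-2}$. Then $\|\phi\|\ge s^{3/2}$, while the component of $\phi$ in $|A|>2\delta$ has norm at most $s^4$.

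By Lemma 4, truncation to $[j-\xi,j+\xi]$ changes $\phi$ by at most $s^4$. For small $s$, the truncated vector $\phi_j$ thus satisfies

$$\|A\phi_j\|\le3\delta\|\phi_j\| .$$

Choose a maximal subset $\mathcal B_0\subset\mathcal B$ with mutual distances at least $2\xi+3$. For $j\in\mathcal B_0$, the vectors $\phi_j$ have disjoint supports, and so do the vectors $A\phi_j$. By min–max, $A$ has at least $|\mathcal B_0|$ eigenvalues in $[-3\delta,3\delta]$. Lemma 2 then gives $|\mathcal B_0|\le C_2\delta L$ for large $L$.

Now set $R=1/(16C_2\delta)$, so that $R\gg\xi$ for small $s$. Use the trial function

$$f_j=\min\{1,\operatorname{dist}(j,\mathcal B)/R\},$$

with $f=\mathbf 1$ if $\mathcal B$ is empty. At most $|\mathcal B_0|(2R+4\xi+7)\le L/4$ sites have $f_j<1$. Hence $\langle\mathbf 1,f\rangle\ge L/2$.

The killing term is bounded, for large $L$, by Lemma 2:

$$\sum_jq_jf_j^2\le\sum_{j\notin\mathcal B}q_j\le sL+\frac s\Gamma\operatorname{Tr}\big[(1-\Pi_\delta)A^{-2}\big]\le\frac{CLs}{\delta}.$$

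By (S6), the gradient term is at most $L(\xi^2/R^2+s)$. Therefore

$$\mathcal E(f)\le CL\big(\xi^2\delta^2+s/\delta\big)\le CL(s\xi)^{2/3}.$$

Equation (S3) gives $\sigma^2\ge cs^{1/3}\xi^{-2/3}$, and (S4) proves (c). ∎

### V. The crossover under bond dissipation

For $|\zeta|=1$, define $(B_\zeta\psi)_j=\psi_j-\zeta\psi_{j+l}$ for $1\le j\le L-l$.

**Lemma 5.** *For $l\in\{1,2\}$, $(l,\zeta)\ne(2,-1)$ and large $L$,*

$$\|\psi\|\le C\sum_{m=0}^2\|B_\zeta H^m\psi\|. \tag{S7}$$

*For $(l,\zeta)=(2,-1)$, the right side still bounds the even-site part of $\psi$.*

*Proof.* Write $B=B_\zeta$. For $2\le j\le L-l-1$,

$$(W_j-W_{j+l})\psi_j=(BH\psi)_j-(B\psi)_{j-1}-(B\psi)_{j+1}-W_{j+l}(B\psi)_j .$$

By (D), the even sites with $|W_j-W_{j+l}|\ge c$ have bounded gaps. Also, $|\psi_j|$ and $|\psi_{j+l}|$ differ by at most $|(B\psi)_j|$. Thus $C(\|B\psi\|+\|BH\psi\|)$ bounds all of $\psi$ when $l=1$, and its even part when $l=2$.

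For $l=2$, apply the latter bound also to $H\psi$. For even $j<L$,

$$(1+\zeta)\psi_{j+1}=(H\psi)_j-W_j\psi_j-(B\psi)_{j-1}.$$

If $\zeta\ne-1$, this controls the odd sites other than site 1. That site is controlled by $(B\psi)_1$. ∎

*Proof of Theorem 3.* Write the operators (3) as $O_j=|u_j\rangle\langle v_j|$, where

$$\langle v_j|\psi\rangle=(B\psi)_j,\quad B=B_{e^{i\alpha}},\qquad \langle u_j|\psi\rangle=(B'\psi)_j,\quad B'=B_{-e^{-i\alpha}} .$$

Then $\sum_jO_j^\dagger O_j=2B^\dagger B$. For a steady state $\rho$, put $r_j=\Gamma\langle v_j|\rho|v_j\rangle$ and $\bar r=\sum_jr_j\le4\Gamma$.

*The total rate is bounded below.* The dissipative term of Eq. (1) has trace norm at most $C\sqrt{\bar r}$. Stationarity gives the same bound for $[H,\rho]$. Commuting $\rho$ past $H^m$ for $m\le2$ yields

$$\operatorname{Tr}BH^m\rho H^mB^\dagger\le|\operatorname{Tr}BH^{2m}\rho B^\dagger|+C\sqrt{\bar r}\le C\sqrt{\bar r},$$

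where the last step uses Cauchy–Schwarz. Squaring (S7) and averaging in $\rho$ gives $1\le C\sqrt{\bar r}$.

*Neighboring rates are comparable.* In this section let $U_t=e^{-iHt-\Gamma B^\dagger Bt}$. Stationarity and Duhamel's formula imply

$$r_k\ge\Gamma r_j\int_0^1|\langle v_k|U_t|u_j\rangle|^2dt .$$

For $k=j\pm l$, the amplitude has modulus $1+O(t)$. For $l=2$ and $k=j\pm3$, it has modulus $t+O(t^2)$, because $B^\dagger B$ preserves site parity. Combining these steps gives $r_{j\pm1}\ge cr_j$.

*Jumps feed the interval $J$.* Choose $x\in J\cap\Sigma$ with $x\ne0$. This is possible because $\Sigma$ has no isolated points. Let $I\subset[1,L-l]$ be an interval of $M$ to $2M$ sites. Take $\phi$ from Lemma 1, supported in $I$ with its first $l$ sites removed.

Applying Lemma 5 to $B'$ gives

$$1\le C\big(\|B'\phi\|+1/M\big),$$

with $C$ independent of $M$. In the exceptional case of that lemma, the odd part of $\phi$ is bounded using $x\phi_j=\phi_{j-1}+\phi_{j+1}-((H-x)\phi)_j$.

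Fix $M$ large. Since $\|(1-\Pi_J)\phi\|\le C_J/M$, we obtain

$$\sum_{j\in I}\langle u_j|\Pi_J|u_j\rangle\ge\sum_{j\in I}|\langle u_j|\Pi_J\phi\rangle|^2\ge c .$$

Partition $[1,L-l]$ into such intervals. The three steps together with $\operatorname{Tr}(\Pi_J\mathcal L\rho)=0$ give

$$c\le\sum_jr_j\langle u_j|\Pi_J|u_j\rangle=\Gamma\operatorname{Tr}\rho\{B^\dagger B,\Pi_J\}\le8\Gamma\sqrt{\operatorname{Tr}\rho\,\Pi_J}.$$

This is the required lower bound on the weight in $J$. ∎
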